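\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\II{\mathrm{II}}

\title{On perfect imaging by algebraic lenses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{perfect imaging, refraction, isotropic line, ramification, monodromy}

\begin{document}

\begin{abstract}
We prove that no finite system of refracting, non-developable, real algebraic
surfaces forms a perfectly sharp real image of a surface, however small the field
and the aperture. No symmetry is assumed, and the number and the degrees of the
surfaces are arbitrary. More precisely, a sharp image of a real object surface can
only be virtual, homothetic to the object, and produced by spheres alone.
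The main step is the irreducibility of the variety of complex light paths.
\end{abstract}

\maketitle

\section*{Introduction}
Let $S_1,\dots,S_k$ be smooth surfaces of $\RR^3$ and let $n_0,\dots,n_k$ be positive
numbers (the refractive indices), with $n_{j-1}\ne n_j$. A {\bf trajectory} of this
{\bf lens system} consists of points $x_j\in S_j$ and of momenta $p_0,\dots,p_k$ such that
$|p_j|=n_j$, the vector $x_{j+1}-x_j$ is a positive multiple of $p_j$, the vector
$p_j-p_{j-1}$ is normal to $S_j$, and $p_{j-1},p_j$ cross $S_j$ transversally towards the
same side. We fix a trajectory and consider only those close to it.
Let $S_0$ (the object) be a smooth surface which the incoming ray crosses
transversally at a point $x_0$, before reaching $x_1$. We say that $S_0$ is
{\bf imaged perfectly} if the outgoing line always contains a point $\varphi(x_0)\in\RR^3$
depending only on $x_0$. The image is {\bf real} if $\varphi(x_0)$ is on the half-line
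$x_k+\RR_{\ge0}\,p_k$, and {\bf virtual} otherwise. By Fermat's principle, the optical length
\begin{equation}\label{L}
L=p_k\cdot\varphi(x_0)-p_0\cdot x_0+\sum_{j=1}^k(p_{j-1}-p_j)\cdot x_j
\end{equation}
depends only on $x_0$. It is positive for a real image.

A Cartesian oval gives a perfect real image of one point. The perfect imaging of
volumes and surfaces was studied by Maxwell \cite{Maxwell}, Klein \cite{Klein},
Carath\'eodory \cite{Cara}, and Boegehold and Herzberger \cite{BH}; see
\cite[\S4.2]{BW}. Their theorems hold for all optical instruments and do not forbid
a perfect real image of one surface, which is why this property is taken as the
definition of a perfect lens in \cite{Walther}. Media with a continuously varying index
do produce such images \cite{Minano,Tyc}. There remains the classical question whether
finitely many homogeneous lenses can do so. Welford and Winston discuss it in
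connection with ideal concentrators \cite{WW}. Counting aberrations does not decide
it, since each new surface brings an arbitrary function. We know of no published
answer for arbitrarily many surfaces without symmetry. We prove the following.

\begin{thm}\label{main}
Assume that each of $S_1,\dots,S_k$ is an open subset of the smooth locus of an
irreducible, non-developable, real algebraic surface. If a smooth surface $S_0$ is
imaged perfectly, then
\begin{enumerate}
\item $L=0$, so that the image is virtual;
\item $\varphi$ is the restriction of a homothety or of a translation;
\item $S_1,\dots,S_k$ are all pieces of spheres.
\end{enumerate}
\end{thm}

The theorem applies to spheres, conicoids, tori, Cartesian ovals, polynomial aspheres,
and polynomial or spline freeform surfaces whose Gaussian curvature does not vanish
identically. The object $S_0$ is arbitrary. The theorem does not cover systems containing
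mirrors, planes or other developable surfaces, or non-algebraic surfaces, and we do not
settle the question for those. Virtual images do occur.

\begin{exa}\label{exa}
A ball of radius $r$ and index $n_0>n_1$ images the concentric sphere of radius
$rn_1/n_0$ perfectly onto the one of radius $rn_0/n_1$ (the aplanatic spheres, see \cite{BW}).
Three concentric spheres of radii $r_1>r_2>r_3$, crossed inwards, with
$(n_0,n_1,n_2,n_3)$ proportional to $(r_2,r_3,r_1,r_2)$, return every ray to its own
line. This follows from (\ref{group}) below.
\end{exa}

We continue the trajectories analytically until all rays become isotropic.
Isotropic rays were used in optics by Klein \cite{Klein}. They are also central in
Glutsyuk's work \cite{G1,G2} on Ivrii's conjecture, the analogous problem for periodic
orbits between mirrors; a proof of its planar case is announced in \cite{Ivrii2}, which we do not
use. The difficulty is that the continuation is multivalued, and that on some branches
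the impact points escape to infinity. We remove it by showing that, apart from the
evident relations between concentric spheres, {\bf all branches are analytic continuations
of one another} (Theorem \ref{irred}).

Section \ref{rays} introduces complex rays and focal hypersurfaces, and Section
\ref{refraction} the variety of paths. Sections \ref{chords} and \ref{berger} contain the
local geometry. In Section \ref{blocked} we determine the divisors of rays which cannot
be continued through the system. Irreducibility is proved in Section \ref{irreducibility}
and Theorem \ref{main} in Section \ref{proof}. A lemma on the cubic form of a surface is
left to Appendix \ref{cubic}.

\section{Complex rays and focal hypersurfaces}\label{rays}
We extend the scalar product bilinearly to $\CC^3$. A vector $\eta\neq0$ is {\bf isotropic} if
$\eta\cdot\eta=0$. The isotropic directions form the {\bf absolute conic} at infinity, and a
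plane is isotropic if its normal is. A {\bf ray} of index $n$ is a line $x+\CC p$ together with
a vector $p$ such that $p\cdot p=n^2$. With $m=x\times p$, the rays form the smooth fourfold
$$\Lambda=\{(p,m)\ :\ p\cdot p=n^2,\ p\cdot m=0\},$$
with symplectic form $dp\wedge dx$. We omit $n$ from the notation.
All divisors are irreducible.

An {\bf asphere} is an irreducible surface $\Gamma\subset\CC^3$ with Zariski dense real points
which is neither developable nor a sphere. At a generic point, its principal curvatures
satisfy $\kappa_1\kappa_2(\kappa_1-\kappa_2)\ne0$, so the asymptotic directions are neither
isotropic nor principal. By a quadric we always mean a smooth projective quadric.
Let $\Gamma^\circ$ be the set of smooth points of $\Gamma$ with non-isotropic tangent plane.
At $x\in\Gamma^\circ$ we write $p=\xi+wN$, where $\xi$ is tangent and $N$ is a unit normal. Put
$$Y=Y(\Gamma)=\{(x,p)\ :\ x\in\Gamma^\circ,\ p\cdot p=n^2,\ w\ne0\},\qquad
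\sigma(x,\xi+wN)=(x,\xi-wN).$$
The maps $Y\to\Lambda$ and $Y\to T^*\Gamma^\circ$ are \'etale and symplectic.
A divisor $X\subset Y$ is {\bf horizontal} if it dominates $\Gamma$. Its fibre $X_x$ over a
generic $x$ is then a curve of momenta.

Let $T_B\subset\Lambda$ be the hypersurface of rays tangent to a non-developable surface $B$.

\begin{defi}
A divisor of $\Lambda$ is {\bf focal} if its rays are tangent to a fixed surface or meet a fixed
curve, possibly at infinity. The point of contact or of intersection is the {\bf focal point}.
\end{defi}

These are the coisotropic hypersurfaces of \cite[Ch.~4]{GKZ}. The characteristic direction
of a divisor of $\Lambda$ is a nonzero Jacobi field $\delta x+t\,\delta p$ modulo $p$. The tangent
space of a focal divisor is defined by one linear condition on the value of the Jacobi
field at the focal point. So the characteristic field vanishes at that point (at infinity,
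this means $\delta p=0$). Consequently
\begin{equation}\label{focal}
\det(\delta x,p,\delta p)=0,
\end{equation}
and {\bf the focal point of a generic ray is unique}. In particular $T_B$ determines $B$,
and its rays do not all meet a curve.

\begin{lem}\label{galois}
Let $\Gamma$ be an asphere of degree $d$. The Galois group over $\CC(\Lambda)$ of the $d$ points of
$\Gamma$ on a generic ray is $\mathfrak S_d$. Their discriminant $\delta_\Gamma$ has odd order along
$T_\Gamma$, and it has odd order only along focal divisors. The group is still $\mathfrak S_d$ over
$\CC(Y(\Gamma'))$ for an asphere $\Gamma'\ne\Gamma$. Over $\CC(Y(\Gamma))$, the $d-1$ unmarked points
have group $\mathfrak S_{d-1}$.
\end{lem}
\begin{proof}
Over the Grassmannian the group is $\mathfrak S_d$, by the uniform position theorem applied to a
generic plane section \cite[Ch.~III, \S1]{ACGH}. The covering is unramified outside focal
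divisors, and the inertia along $T_\Gamma$ is a transposition. A normal subgroup of
$\mathfrak S_d$ containing a transposition is $\mathfrak S_d$. We apply this to the double covering
of the Grassmannian by $\Lambda$, then to the Galois closure of $Y(\Gamma')\to\Lambda$. Both are
unramified along $T_\Gamma$. The last assertion describes the stabilizer of a point.
\end{proof}

\section{The variety of paths}\label{refraction}
\subsection{Aspheres}
Refraction at an asphere, from index $n$ to index $n'$, keeps $(x,\xi)$ and replaces $w$ by $w'$, where
$$w'^2=w^2+c,\qquad c=n'^2-n^2\ne0 .$$
The components of $\{w^2+c=0\}\subset Y$ are called {\bf critical}.

\subsection{Groups of concentric spheres}
Take the common centre as origin. Refraction preserves $m$. Put $\mu=m\cdot m$ and let
$J=m\times{}$ act on the plane $m^\perp$, so that $J^2=-\mu$. At a sphere of radius $r$, the numbers
$\rho=x\cdot p$ and $\rho'=x\cdot p'$ satisfy
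$$\rho^2=n^2r^2-\mu,\quad \rho'^2=n'^2r^2-\mu,\quad r^2p=(\rho+J)x,\quad r^2p'=(\rho'+J)x .$$
Consider a real trajectory through consecutive concentric spheres of radii $r_j$. Let $A$ be the
set of the numbers $a_j=n_{j-1}^2r_j^2$ and $a_j'=n_j^2r_j^2$, and put $\rho_a=\sqrt{a-\mu}>0$.
Let $\varepsilon_j$ be the common sign of $\rho$ and $\rho'$ at $x_j$. Define integers $e_a$ by the
formal identity $\sum_a e_a[a]=\sum_j\varepsilon_j([a'_j]-[a_j])$. Then $\sum e_a=0$ and
\begin{equation}\label{group}
p_{\rm out}=\frac{n_{\rm out}}{n_{\rm in}}\prod_{a\in A}\Big(\frac{\rho_a+J}{\sqrt a}\Big)^{e_a}p_{\rm in},
\qquad \sum_j(p_{j-1}-p_j)\cdot x_j=-\sum_{a\in A}e_a\rho_a .
\end{equation}
We call the centre, the indices $n_{\rm in},n_{\rm out}$ and the family $(e_a)_{a\in A}$ a
{\bf spherical group}. It is {\bf trivial} if all the $e_a$ vanish. A complex refraction by the
group is a choice of nonzero square roots $\rho_a$ of the $a-\mu$, the outgoing ray being
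given by (\ref{group}). Note that $\{\mu=a\}$ is the divisor of rays tangent to a sphere.

Let $m=M\mathbf u$ be generic, with $\mathbf u\cdot\mathbf u=1$. A ray with this $m$ is determined by
$\zeta=(p_1+ip_2)/n$, in an orthonormal basis of $\mathbf u^\perp$. If $\zeta$ is algebraic over
$\CC(m)$, we expand it as a Puiseux series in $1/M$ over $\overline{\CC(\mathbf u)}$. We call the
leading exponent of $M$ the {\bf height} of the ray.

\begin{lem}\label{height}
\begin{enumerate}
\item If $B$ is an asphere, or a sphere not centred at the origin, then $m:T_B\to\CC^3$ is dominant.
\item A ray with generic $m$ which is tangent to a quadric has height in $[-1,1]$.
\item For a nontrivial group, two opposite choices of $(\rho_a)$ change the height by $E$ and
by $-E$, where $E=\sum|e_a|\ge2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) As $B$ is not a cone, a generic plane through the origin cuts it in an irreducible curve of
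degree $\deg B$. This curve is not a circle centred at the origin, so $M$ is not constant on its tangents.

(2) The tangents to a smooth conic satisfy
$$q_2\zeta^2+q_1M\zeta+q_0M^2+q'_0+q_{-1}M\zeta^{-1}+q_{-2}\zeta^{-2}=0,$$
with $(q_2,q_1,q_0)\ne0$. If the height exceeded $1$, the first nonzero term would dominate all the
others. Heights below $-1$ are excluded in the same way.

(3) The group multiplies $\zeta$ by $\prod((\rho_a+iM)/\sqrt a)^{e_a}$, and $\rho_a+iM$ has
degree $1$ or $-1$ in $M$ according to the sign of $\rho_a$.
\end{proof}

\subsection{Chains and paths}
A {\bf chain} is a finite sequence of {\bf elements} with matching indices. An element is a
refracting asphere or a nontrivial spherical group, and consecutive groups have different
centres. Each element has an incoming and an outgoing {\bf node}: two copies of $Y(\Gamma)$ for an
asphere $\Gamma$, two copies of $\Lambda$ for a group. Consecutive nodes are joined by {\bf steps}.
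\begin{itemize}
\item A {\bf refraction} joins the two nodes of an element, as above.
\item A {\bf transfer} joins an outgoing node to the next incoming node. It relates points with
the same ray. If the two elements have the same asphere, the two marked points must be distinct.
\end{itemize}
Each step is a correspondence which is \'etale over both of its nodes. For an interval of
consecutive steps, the {\bf variety of paths} is the fibre product of these correspondences.
It is \'etale over each node. A chain read backwards is again a chain.

\begin{thm}\label{irred}
The variety of paths of every interval of a chain is irreducible.
\end{thm}

\section{Short chords}\label{chords}
Let $(x,p)\in Y(\Gamma)$ be such that the direction of $p$ is close to a non-asymptotic tangent
direction. The ray meets $\Gamma$ again at a nearby point $x^1$. Put $(x^1,p^1)=\sigma(x^1,p)$.
This ray meets $\Gamma$ again at a nearby point $x^2$. We call $(x^1,p)$ and $(x^2,p^1)$ the
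first and second {\bf successors} of $(x,p)$. The next lemma shows in particular that an asphere
does not have the constant angle property of Gutkin billiards (compare \cite{Bialy}).

\begin{lem}\label{isochord}
Let $x$ be a generic point of an asphere and let $w\ne0$. Let
$p=\eta/\tau+wN+O(\tau)$ tend to infinity on the circle of momenta with normal component $w$,
where $\eta$ is an isotropic tangent vector. Then $x^1,x^2\to x$, and the normal components $w_1,w_2$
of the successors satisfy
$$w_j^2=w^2+j\gamma\tau+O(\tau^2)\qquad\mbox{with }\gamma\ne0 .$$
\end{lem}
\begin{proof}
Write $\Gamma$ as the graph of $f(y)=\frac12\II(y,y)+\frac16C(y,y,y)+\cdots$ over its tangent plane.
Put $\kappa=\II(\eta,\eta)\ne0$ and $C_\eta=C(\eta,\eta,\eta)$. The point $x^1=x+\tau^2s\,p$ is given by
$w=\frac12s\kappa+\frac16\tau s^2C_\eta+O(\tau^2)$. There $\nabla f=O(\tau)$, so
$$w_1=w-s\kappa-\tfrac12\tau s^2C_\eta+O(\tau^2)=-w-\tfrac23\tau w^2C_\eta\kappa^{-2}+O(\tau^2).$$
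This gives the case $j=1$, with $\gamma=\frac43w^3C_\eta\kappa^{-2}$. We repeat the computation at $x^1$,
where the reflected ray has normal component $w+O(\tau)$. Finally $C_\eta\ne0$ by Lemma \ref{cubicform}.
\end{proof}

We recall some classical facts on real confocal quadrics other than spheres
\cite[Ch.~VIII]{Salmon}. Through a generic point pass three members of the family, with distinct
parameters $\lambda_1,\lambda_2,\lambda_3$ and orthonormal normals $\mathbf e_1,\mathbf e_2,\mathbf e_3$.
The $\lambda_i$ are local coordinates, except for a family of revolution. In that case one of them
is constant and corresponds to the meridian planes. Let $B$ be a smooth member, with parameter
$\lambda$, and put $z_i=\lambda-\lambda_i$. In the frame $(\mathbf e_i)$, the function
$$\Delta(x,p)=z_2z_3\,p_1^2+z_1z_3\,p_2^2+z_1z_2\,p_3^2$$
depends only on the ray, and $T_B=\{\Delta=0\}$. The principal curvatures of a level surface of
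$\lambda_1$ along $\mathbf e_2,\mathbf e_3$ are proportional to $(z_2-z_1)^{-1},(z_3-z_1)^{-1}$.

Let $\Gamma\ne B$ be a smooth member, given by $\lambda_1={\rm const}$. The function $h=z_2z_3$ is not
constant on $\Gamma$. The incoming rays which $\Gamma$ refracts into tangents of $B$ lie in
\begin{equation}\label{K}
\mathcal K=\{(x,p)\in Y(\Gamma)\ :\ \Delta(x,p)+c\,h(x)=0\}.
\end{equation}

\begin{lem}\label{confocal}
Let $X$ be a horizontal component of $\mathcal K$, let $x\in\Gamma$ be generic, and let $j\in\{1,2\}$.
There is an arc of $X_x$ along which $w\to0$, the $j$-th successor tends to a tangent ray at $x$,
and this successor is not in $\mathcal K$.
\end{lem}
\begin{proof}
The fibre $\mathcal K_x$ spans a quadratic cone, diagonal in the frame $(\mathbf e_i)$. Its tangent
momenta $\xi$ are given by
\begin{equation}\label{graze}
\xi_2^2+\xi_3^2=n^2,\qquad z_1(z_3\xi_2^2+z_2\xi_3^2)+ch=0 .
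\end{equation}
This system determines $\xi_2^2$ and $\xi_3^2$. If $\xi$ were asymptotic we would have
$z_3\xi_2^2+z_2\xi_3^2=n^2z_1$, and $h$ would be constant. So, for $p$ near $\xi$, the successors are
defined and $x^j-x\sim2jw\,\xi/\II(\xi,\xi)$. Since $\Delta$ is even in $w$, the $j$-th successor is in
$\mathcal K$ if and only if $h(x^j)=h(x)$. Suppose that this holds identically. Then $dh(\xi)=0$.

If $\xi_2\xi_3\ne0$, the cone is nondegenerate, so $X_x$ approaches both directions
$\xi_2\mathbf e_2\pm\xi_3\mathbf e_3$. Hence $dh=0$, which is false.

Otherwise, say $\xi_2=0$. By (\ref{graze}), $z_3$ is constant. So $\Gamma$ is a quadric of revolution,
$\mathbf e_3$ is tangent to the parallels, and these are locally the level curves of $h$.
If $j=1$, the chords lie in planes perpendicular to the axis. Letting $p\to\infty$ in (\ref{K}), we find
that all lines with a certain isotropic direction are tangent to $B$. This is impossible as $B$ is smooth.

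Let $j=2$. For $\xi'+w'N$ near $n\mathbf e_3$ at the point $x^1$, let $x^\pm$ be the second points of
$\Gamma$ on the rays $\xi'\pm w'N$. Then
$$h(x^+)-h(x^-)=w'\big(4\,dh(\xi')/\II(\xi',\xi')+O(w'^2)\big).$$
The second factor vanishes on a smooth curve. By symmetry in the meridian plane, this curve is
$\xi_2'=0$. So the rays of $X$ are those with $p\in\langle\mathbf e_1,\mathbf e_3\rangle$ at $x^1$.
Fix a generic $x^1$ and let $p\to\infty$ in this plane. Then
$\Delta\sim z_2(z_1-z_3)p_3^2\to\infty$. The other point $x$ of $\Gamma$ on the ray stays finite, since
$\Gamma$ has finitely many points on the absolute conic. This contradicts (\ref{K}).
\end{proof}

\section{Reflection of focal hypersurfaces}\label{berger}
In this section $\Gamma$ is an asphere of degree $d$. The following lemma is a complex version of the
local computation behind Berger's theorem on caustics \cite{Berger}.

\begin{lem}\label{cones}
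Let $X\subset Y(\Gamma)$ be a horizontal divisor such that $X$ and $\sigma X$ lie over focal divisors.
For generic $x$, each component of $X_x$ spans one of the following:
\begin{enumerate}
\item a nondegenerate $\sigma$-invariant quadratic cone, which contains no asymptotic direction of $\Gamma$
at $x$ and is not a cone of revolution about $N$;
\item a principal normal plane;
\item an isotropic plane which contains an asymptotic direction and does not contain $N$.
\end{enumerate}
\end{lem}
\begin{proof}
The divisors $X$ and $\sigma X$ have the same image $\{F(x,\xi)=0\}$ in $T^*\Gamma^\circ$. Along its
characteristics, $\delta x=v:=\partial F/\partial\xi$. With $S$ the shape operator, the momenta
$p^\pm=\xi\pm wN$ vary by
$$\delta p^\pm=(\nabla\xi\mp wSv)+(\II(v,\xi)\pm\delta w)N .$$
Adding the two equations (\ref{focal}) gives
\begin{equation}\label{ode}
\II(v,\xi)\,(v\wedge\xi)+(n^2-\xi\cdot\xi)\,(v\wedge Sv)=0 .
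\end{equation}
This is a differential equation for the plane curve $F(x,\cdot)=0$, whose tangent lines are
$v\cdot\xi=s$. After multiplication by $v\cdot v$, it reads
$$s\,\II(v,v)\,(v\wedge\xi)=(s^2-n^2v\cdot v)\,(v\wedge Sv).$$

Suppose that the component is not a line. When $v$ rotates, the derivatives of $s$ and $\II(v,v)$ are
$v\wedge\xi$ and $2\,v\wedge Sv$. So $\theta=(s^2/n^2-v\cdot v)/\II(v,v)$ is constant.
In principal coordinates the curve is
$$\frac{\xi_1^2}{1+\theta\kappa_1}+\frac{\xi_2^2}{1+\theta\kappa_2}=n^2,
\qquad\mbox{that is}\qquad
w^2+\sum_{i=1}^2\frac{\theta\kappa_i\,\xi_i^2}{1+\theta\kappa_i}=0 .$$
Here $\theta\ne0$ since $w\ne0$. As $\kappa_1\kappa_2(\kappa_1-\kappa_2)\ne0$, we are in case (1).

Substitution in (\ref{ode}) shows that the only lines which are solutions are the two principal axes
and the tangents to the circle $\xi\cdot\xi=n^2$ at its four asymptotic points. The axes give case (2).
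Such a tangent is $\xi_0+t\xi'$, with $\xi'$ a unit vector orthogonal to $\xi_0$. It lifts to the lines
$\xi_0+t(\xi'\pm iN)$, which give case (3).
\end{proof}

If $d\ge3$, then $\Gamma$ is not doubly ruled. So at a generic point $x$ one asymptotic line has contact
of order exactly $3$. For $p$ near this direction, the other nearby points $x+tp$ of $\Gamma$ satisfy
$w=\frac12\II(\xi,\xi)t+\frac16C(\xi,\xi,\xi)t^2+\cdots$. They coincide along a curve of momenta which is
not contained in $w=0$. Hence there is a horizontal divisor $X^\flat\subset Y(\Gamma)$ over $T_\Gamma$
whose generic fibre has an asymptotic direction in its closure. It is not critical. If $d=3$, it is the
only divisor of $Y(\Gamma)$ over $T_\Gamma$.

\begin{coro}\label{cor}
Under the assumptions of Lemma \ref{cones}:
\begin{enumerate}
\item $w^2$ is not constant on $X$;
\item if $X$ lies over $T_B$, where $B\ne\Gamma$ is an asphere or a sphere, then $B$ and $\Gamma$ are
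confocal quadrics other than spheres;
\item $X\ne X^\flat$;
\item for at least one of $X$ and $\sigma X$, the $d-1$ unmarked points of the projective closure
$\overline\Gamma$ on a generic ray are not all equal to the focal point.
\end{enumerate}
\end{coro}
\begin{proof}
(1) is immediate.

(2) Suppose first that $\deg B\ge3$. Take asymptotic coordinates $y(u,v)$ on $B$ such that the
$u$-curves are not straight. The Jacobian of $(u,v,t)\mapsto y+ty_u$ is
$t^2\det(y_{uu},y_{uv},y_u)$, which is generically nonzero. So this map is \'etale for generic $(u,v)$
and $t\ne0$, and the direction of $y_u$ is generic. A generic line $y+\CC y_u$ therefore meets
$\overline\Gamma$ in $d$ distinct points, each of them generic in $\Gamma$. Over a neighbourhood of this
ray, $Y(\Gamma)\to\Lambda$ is a trivial covering. So $X$ contains a lift of the irreducible germ formed
by the rays tangent to $B$ near $y$. Hence, for generic $x$, the curve $X_x$ contains the apparent
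contour of $B$ near a line with contact of order $3$ at a non-parabolic point. This contour has an
ordinary cusp, which contradicts Lemma \ref{cones}.

Thus $B$ is a quadric. Its tangent cone from $x$ is nondegenerate, so we are in case (1) and $N$ is a
principal axis of this cone. If $B$ were a sphere, $N$ would be radial or orthogonal to the radius,
and $\Gamma$ would be a sphere or a cone. So $N$ is one of the $\mathbf e_i$. As $\Gamma$ is not a
meridian plane, it is confocal with $B$.

(3) Otherwise a component of $X^\flat_x$ is of type (3). All lines through $x$ in this plane touch
$\Gamma$ away from $x$, so the plane is tangent to $\Gamma$ along a curve. A non-developable surface has
finitely many such planes, and they do not contain a generic $x$.

(4) Suppose the contrary. If one of the two focal points is a point of tangency, then $d=3$ and $X$ or
$\sigma X$ is $X^\flat$, against (3). So both focal points describe curves of multiplicity $d-1$ on
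$\overline\Gamma$.

The cone from $x$ over such a curve contains a line of $\Gamma$ through $x$. Indeed, if $d=2$, the curve
meets one of the two generators through $x$. If $d\ge3$, all secants of the curve lie in
$\overline\Gamma$, so the curve is a line, and the plane joining it to $x$ cuts out a residual line.

Both cones are therefore of type (3). Each curve is then the axis of a pencil of isotropic planes. It
lies at infinity, because a pencil of lines at infinity cannot consist of tangents to the absolute conic.
So the planes spanned by $X_x$ and $\sigma X_x$ have directions independent of $x$. They are distinct
and meet in an asymptotic direction. This direction is constant, so $\Gamma$ is a cylinder, which is false.
\end{proof}

\section{Blocked divisors}\label{blocked}
Fix a chain and a final node. A divisor of an earlier node is {\bf blocked} if its generic point
is not the origin of a path to the final node. Each node has finitely many blocked divisors. We call a
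point {\bf free} if it lies on none of them. Since the steps are \'etale, we have the following.
\begin{quote}
$(*)$ A divisor is not blocked if the next step relates one of its points to a free point.
\end{quote}

\begin{prop}\label{escape}
\begin{enumerate}
\item At the incoming node of a spherical group, every blocked divisor is of the form $\{\mu=a\}$ with $a\in A$.
\item At the incoming node of an asphere $\Gamma$, every blocked horizontal divisor is critical or a
component of $\mathcal K$. The second case occurs only if $\Gamma$ is a quadric and the next element is a
different confocal quadric $B$.
\item Let $H\subset\Lambda$ be a divisor of rays arriving at an asphere $\Gamma$. Then some divisor of
$Y(\Gamma)$ over $H$ is not blocked, unless $\Gamma$ is a quadric and $H=T_\Gamma$.
\end{enumerate}
\end{prop}
\begin{proof}
We use descending induction on the element. At the final node nothing is blocked. By (1) and (3) for the
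next element, a blocked divisor of an outgoing node lies over $T_Q$, where $Q$ is the next asphere (and is
a quadric) or a sphere centred at the centre of the next group. The only exception is when the two
elements have the same asphere.

(1) Let $H$ be a divisor other than the $\{\mu=a\}$. If $m$ is not dominant on $H$, it is not dominant on
the images of $H$. By Lemma \ref{height}(1), these differ from the $T_Q$. If $m$ is dominant on $H$, two
images of its generic ray have heights differing by $2E\ge4$. By Lemma \ref{height}(2), one of them is
tangent to no quadric.

(2) Let $X_0$ be blocked, horizontal and not critical. Refraction sends it to blocked horizontal divisors
$X$ and $\sigma X$. If these lie over divisors $T_Q$, we conclude by Corollary \ref{cor}(2).

There remains the case where the next element has the same asphere $\Gamma$. We show that it cannot occur.
Identify our outgoing node with the next incoming node. For the rest of (2), the words critical and
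free and the set $\mathcal K$ refer to the next element.

Note first that, for generic $x$ and small $\tau$, {\bf both successors in Lemma \ref{isochord} are free}.
They are close to $x$, so they avoid the non-horizontal blocked divisors. They are not critical, since
$w_j^2$ is not constant. They are not in $\mathcal K$, since $\Delta\to\infty$ (as $z_2\ne z_3$).
Similarly {\bf the successor in Lemma \ref{confocal} is free}: its normal component tends to $0$, so it is
not critical.

Consider a generic ray of $X$ or of $\sigma X$. An unmarked point of $\overline\Gamma$ on it is the focal
point if it is at infinity, moves on a curve, or is a point of tangency. Otherwise it describes a blocked
horizontal divisor $X'$ of the next node. By Corollary \ref{cor}(4), such an $X'$ exists, say for $X$.
Let $H$ be the common image of $X$ and $X'$ in $\Lambda$.

Since $X$ is blocked, no unmarked point of a generic ray of $X$ is free. So every free point over $H$ is
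in $X$. Suppose that $X'$ is critical, and apply Lemma \ref{isochord} to an arc of $X'$. The first
successor is free, so it is in $X$. Its reflection is in $\sigma X$ and transfers to the second successor,
which is free. By $(*)$, $\sigma X$ is not blocked, a contradiction. If $X'\subset\mathcal K$, then $\Gamma$
is a quadric and the first successor is automatically in $X$. Lemma \ref{confocal} with $j=2$ gives the
same contradiction.

(3) Suppose that all divisors over $H$ are blocked. If one of them is horizontal, then by (2) we can apply
Lemma \ref{isochord}, or Lemma \ref{confocal} with $j=1$. As above, we get a free point over $H$, which is
absurd. So all points of $\overline\Gamma$ on a generic ray of $H$ are the focal point. Since $\Gamma$ is
not a cone, it has no point of multiplicity $d$. Hence the focal point is a point of tangency and $d=2$.
\end{proof}

\section{Proof of Theorem \ref{irred}}\label{irreducibility}
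Over the function field of one of its nodes, a step has the following Galois group: $\mathbb Z/2$ for the
refraction at an asphere, $(\mathbb Z/2)^A$ for a spherical group, $\mathfrak S_d$ or $\mathfrak S_{d-1}$ for
a transfer towards an asphere (Lemma \ref{galois}), and the trivial group for a transfer towards a group.
We prove by induction on the number of steps that the variety of paths is irreducible, and that each of the
two extreme steps keeps its full Galois group over the field of the other steps.

Let $\alpha$ and $\beta$ be the first and last of at least two steps. Let $\mathcal M$ be the function field
of the interval between them, which may be a single node. By induction, the Galois closures of $\alpha$ and
$\beta$ over $\mathcal M$ have the full groups. It is enough to show that their intersection is $\mathcal M$.

Suppose not. Every nontrivial quotient of the above groups has a quotient of order $2$. Hence
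\begin{equation}\label{square}
\delta_\alpha\delta_\beta\ \mbox{ is a square in }\mathcal M .
\end{equation}
Here $\delta_\beta$ is $w^2+c$, a nonempty product of distinct factors $a-\mu$, or the discriminant
$\delta_B$ of an asphere $B$, according to the type of $\beta$. The same holds for $\delta_\alpha$.

\subsection{Neither $\alpha$ nor $\beta$ is a transfer of degree at least $3$}
Degrees are counted away from $\mathcal M$. In this case the step $\beta$ is Galois, so $\delta_\beta$ is a
square on it. By (\ref{square}), $\delta_\alpha$ is a square on the variety of paths starting at the second
node. This variety is \'etale over that node. So every divisor along which $\delta_\alpha$ has odd order is
blocked. We exhibit one which is not.
\begin{itemize}
\item Let $\alpha$ be the refraction by a group. Take $\{\mu=a\}$. It is not blocked by Proposition
\ref{escape}(1) and (3), as consecutive groups have different centres.
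\item Let $\alpha$ be the refraction at an asphere $\Gamma$. Take a component $X$ of $\{\delta_\alpha=0\}$.
On it $w^2$ is constant, and $\sigma X$ is the image of $X$ under $p\mapsto-p$. So, if $X$ lies over some
$T_Q$, then so does $\sigma X$, against Corollary \ref{cor}(1). If the next element has the same asphere,
the first successor in Lemma \ref{isochord} is free, and we use $(*)$.
\item Let $\alpha$ be a transfer coming from a quadric $B$ which is not the next asphere.
By Proposition \ref{escape}(1) or (3), some divisor over $T_B$ is not blocked.
\item Let $\alpha$ be a transfer from a cubic to itself. Take $X^\flat$, which is not blocked by
Proposition \ref{escape}(2).
\end{itemize}

\subsection{One of them is a transfer of degree at least $3$}
By symmetry we may assume that it is $\beta$, directed towards an asphere $B$. Let $\mathcal P$ be the
variety of paths of all the steps but $\beta$. It is irreducible by induction, and its last step is a
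refraction. Changing the sign of $w'$, or the signs of all the $\rho_a$, defines an involution $\sigma$ of
$\mathcal P$. If $\alpha$ is this refraction, $\delta_\alpha$ is a square on $\mathcal P$. If not,
$\delta_\alpha$ is $\sigma$-invariant. In both cases (\ref{square}) shows that
\begin{equation}\label{square2}
\delta_B\cdot\sigma^*\delta_B\ \mbox{ is a square on }\mathcal P .
\end{equation}
We now apply Proposition \ref{escape} to the chain read backwards.

Suppose that the refraction takes place at an asphere $\Gamma$. If $\Gamma\ne B$, part (3) gives a divisor
$X\subset Y(\Gamma)$ over $T_B$ which is not blocked. It is horizontal, by uniqueness of the focal point.
If $\Gamma=B$, take $X=X^\flat$, which is not blocked by part (2). By Corollary \ref{cor}(2) or (3),
$\sigma X$ does not lie over a focal divisor. So $\delta_B\cdot\sigma^*\delta_B$ has odd order along $X$.
This contradicts (\ref{square2}).

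Suppose that the refraction is by a group. Let $\mathcal O$ be the set of outgoing rays with a given generic
$m$ which lie on a divisor where $\delta_B$ has odd order. It is finite, and it is nonempty by Lemma
\ref{height}(1). Let $b_-\le b_+$ be its extreme heights. A ray of $\mathcal O$ of height $b_+$ is the image
of an incoming ray $\ell$ of height $b_++E$. The opposite choice of signs sends $\ell$ to height $b_++2E$,
hence outside $\mathcal O$. By (\ref{square2}), the divisor described by $\ell$ is blocked. So $\ell$ is
tangent to a quadric, and $b_++E\le1$. In the same way $b_--E\ge-1$. As $E\ge2$, we get $b_+<b_-$.
This contradiction ends the proof. \qed

\section{Proof of Theorem \ref{main}}\label{proof}
\subsection{Reduction to a chain}
Gather the maximal runs of consecutive concentric spheres into groups. Suppose that one of them is trivial,
and put $\lambda=n_{\rm out}/n_{\rm in}$. By (\ref{group}), it acts on lines as the homothety of ratio
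$1/\lambda$ about its centre. Moreover the optical length from a point $y$ of the incoming line to a point
$y'$ of the outgoing line is $p_{\rm in}\cdot(\lambda y'-y)$.

Delete this group, apply the homothety of ratio $\lambda$ to everything after it, and divide the later
indices by $\lambda$. Optical lengths are unchanged, so the new segments between consecutive surfaces
(including $S_0$) still have positive length. We obtain a shorter system which images $S_0$ perfectly, and
the theorem for it implies the theorem for the original one. So we may assume that the system is a chain,
possibly empty. Let $\mathcal P$ be its variety of paths ($\mathcal P=\Lambda$ for the empty chain).

\subsection{The variety of imaging paths}
Let $W$ be the Zariski closure of the set of quadruples (path, $x_0$, $\varphi(x_0)$, $L$) given by the real
trajectories. We restrict to an open set of trajectories for which $W$ is irreducible. This can be done
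inside any given open set. We write $x'$ for the third component. The variety $W$ dominates $\mathcal P$.

The paths whose first ray contains a given point $x$ have finitely many components, of dimension $2$.
So there are finitely many $(x',L)$ such that one of these components consists of paths through $x'$ with
optical length $L$. This condition on $(x,x',L)$ is constructible, and it holds on a Zariski dense subset of
$W$. Hence {\bf $x'$ and $L$ are algebraic over $\CC(x_0)$} in $\CC(W)$.

Let $\Gamma_0$ be the closure of the image of $x_0$. There are three cases.
\begin{itemize}
\item[(a)] $\Gamma_0=\CC^3$. Then $W$ dominates the irreducible variety of pairs formed by a path and a
point of its first ray.
\item[(b)] $\Gamma_0$ is an asphere or a sphere. Add a fictitious refraction at $\Gamma_0$, from a large
generic index. We get a chain. By Theorem \ref{irred}, $W$ dominates the variety of all pairs formed by a
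path and a compatible point $x_0\in\Gamma_0$ of its first ray. Compatibility is a restriction in two
situations only. If $\Gamma_0$ is the first asphere, it means $x_0\ne x_1$. If $\Gamma_0$ is a sphere of
radius $r_0$ about the centre $o$ of the first element, and $a=n_0^2r_0^2\in A$, it means
$(x_0-o)\cdot p_0=\varepsilon_0\rho_a$.
\item[(c)] $\Gamma_0$ is developable. It is a plane or has real rulings. So its closure does not contain
the absolute conic, and a generic isotropic line meets $\Gamma_0$ in $\deg\Gamma_0$ distinct generic points.
\end{itemize}

\subsection{An isotropic limit}
Let $\Bbbk\subset\CC$ be a countable algebraically closed field over which all our varieties are defined.
From now on, generic means generic over $\Bbbk$. Put $R=\CC[[\tau^2]]$. We call a ray {\bf admissible} if
$(p,m)\in\tau^{-1}R^6$ and its limit at $\tau=0$ is a generic isotropic line. Such rays exist, and they are
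generic points of $\Lambda$. We continue an admissible ray through the chain.

\emph{At an asphere}, the limit line has at least two simple intersection points in $\Gamma^\circ$, because
a generic isotropic tangent has contact of order exactly $2$. By Hensel's lemma they lift to points
$x\in R^3$. We choose one which differs from the previous impact point. Let $\nu$ be the gradient at $x$ of
the equation of $\Gamma$. The refracted momentum is $p+t\nu$, where
$t^2\,\nu\cdot\nu+2t\,p\cdot\nu=c$. Since $p\cdot\nu$ has a simple pole, both roots are in $\tau^{-1}R$.
The {\bf small root} is $O(\tau)$ and keeps the limit line. The {\bf large root} replaces the limit line by
its mirror image in $\Gamma$. In both cases the new ray is admissible.

\emph{At a group}, take the centre as origin, and let $y\in R^3$ be a point of the ray. Then
$-\mu=(y\cdot p)^2-n^2\,y\cdot y$ has a square root $s=y\cdot p+O(\tau)$ in $\tau^{-1}R$, with a simple pole.
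We choose all the $\rho_a\in\tau^{-1}R$ equal to $s+O(\tau)$, or all equal to $-s+O(\tau)$. Since
$Jp=(y\cdot p)p-n^2y$, we have $p=p_++p_-$ with $Jp_\pm=\pm sp_\pm$ and $p_-\in\tau R^3$. Since $\sum e_a=0$,
formula (\ref{group}) multiplies $p_+$ and $p_-$ by units of $R$ with constant terms in $\Bbbk$. So the
outgoing ray is admissible, and its limit is the image of the incoming limit under a homothety defined over
$\Bbbk$.

We now choose $x_0$. In cases (a) and (b), we take beforehand a point $x_0\in R^3$ of the first ray, with
$x_0\in\Gamma_0$ and $x_0(0)$ generic in $\Gamma_0$. In case (a) we take $x_0(0)$ generic on the limit line.
We then build a compatible path. We use $\rho_a=s+O(\tau)$ in every group, unless compatibility imposes
the other sign in the first one. In case (c), we only build a path.

By Theorem \ref{irred}, these data are a generic point of an irreducible variety over which $W$ is
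generically finite. So they extend to an embedding of $\Bbbk(W)$ in an algebraic closure of $\CC((\tau))$.
In case (c), Hensel's lemma shows that again $x_0\in R^3$, with $x_0(0)$ generic in $\Gamma_0$.

Thus $\Bbbk(x_0)$ is a subfield of $R$. By Hensel's lemma, so is its algebraic closure. In particular
$x'\in R^3$ and $L\in R$, and evaluation at $\tau=0$ is injective on $\Bbbk(x_0,x')$.

\subsection{Conclusion}
(1) The momenta and the $\rho_a$ are odd in $\tau$. The points $x_0,x'$ and the impacts on the aspheres are
even. By (\ref{L}) and (\ref{group}), $L$ is odd. As $L$ is also even, $L=0$.

(2) Take the small root at each asphere. The last limit line is then the image of the first under a
homothety or translation $g$ defined over $\Bbbk$. It contains $x'(0)$ and $g(x_0(0))$. These two points are
algebraic over $\Bbbk(x_0(0))$, and the direction of the line is not. So they coincide, and $x'=g(x_0)$ on $W$.

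We have proved (1) and (2) locally on a dense open subset of $S_0$, with at most two possible maps $g$.
Since $\varphi$ is smooth, and two different such maps have different $1$-jets along $S_0$ at every point,
(1) and (2) hold throughout.

(3) Suppose that the chain contains an asphere, and let $\Gamma$ be the first one. Write $g=g_2g_1$, where
$g_1$ comes from the groups before $\Gamma$. Repeat the construction, with the large root at $\Gamma$ and the
small root at the other aspheres. Put $y=g_1(x_0(0))$. We can arrange that the limit of the impact point on
$\Gamma$ is not $y$. In cases (a) and (b), this is because two points are available. In case (c) it is
automatic, since $y$ is generic in the surface $g_1(\Gamma_0)\ne\Gamma$.

By (2), $x'(0)=g_2(y)$. So $y$ lies on the limit line arriving at $\Gamma$ and on its mirror image. These
are two distinct lines, which meet only at the impact point. This is a contradiction, so all the surfaces
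are spheres. \qed

\begin{appendix}
\section{The cubic form on isotropic directions}\label{cubic}
\begin{lem}\label{cubicform}
At a generic point of an asphere, the cubic form $C=\nabla\II$ does not vanish on the isotropic tangent
directions.
\end{lem}
\begin{proof}
Suppose the contrary. On a real open set where $\kappa_1\kappa_2\ne0$ and $\kappa_1>\kappa_2$, the form $C$
then vanishes on both isotropic directions, since they are conjugate. In curvature coordinates $(u,v)$, this
reads $\partial_u(\kappa_1-3\kappa_2)=\partial_v(\kappa_2-3\kappa_1)=0$. Hence
$$\kappa_1=3f(u)+g(v),\qquad\kappa_2=f(u)+3g(v).$$
By the Codazzi equations, the metric is $(f-g)(du^2+dv^2)$ after reparametrizing $u$ and $v$. The Gauss
equation becomes
$$2(3f+g)(f+3g)(f-g)^3=f'^2+g'^2-(f-g)(f''-g'').$$
If $f$ and $g$ are both nonconstant, take them as coordinates. The operator $\partial_f^2\partial_g^2$ kills
the right-hand side. It does not kill the left-hand side, where $f^3g^2$ has coefficient $-36$.

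So one of them is constant, say $g$; the other case is the same with the indices exchanged. Then
$\partial_v$ preserves both fundamental forms, so it comes from a Killing field of $\RR^3$. Its orbits are
lines of curvature with constant geodesic curvature and constant nonzero normal curvature, hence circles.
The surface is thus a surface of revolution.

Let $r$ be the distance to the axis and $z$ the height. We have $\kappa_1=d(r\kappa_2)/dr$, and
$\kappa_1-3\kappa_2$ is constant. So $\kappa_2=\alpha r^2+\beta$, with $\alpha\ne0$. With $s=r^2$, the meridian
satisfies
$$dz=\pm\frac{(\alpha s+\beta)\,ds}{2\sqrt{P(s)}},\qquad P(s)=1-s(\alpha s+\beta)^2 .$$
If $P$ has simple roots, this form has a single double pole on a curve of genus one, so it is not exact.
Otherwise $P$ has a double root, because $P'=-(\alpha s+\beta)(3\alpha s+\beta)$ rules out a triple one.
At that root $\alpha s+\beta\ne0$, so the form has a nonzero residue. In both cases $z$ is not algebraic in
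$s$, whereas the surface is algebraic.
\end{proof}
\end{appendix}

\end{document}
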